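\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dl}{\partial}
\newcommand{\metr}{\langle\cdot,\cdot\rangle}
\newcommand{\met}[2]{\langle#1,#2\rangle}
\newcommand{\cb}[2]{[\![#1,#2]\!]}
\newcommand{\pb}[2]{\{#1,#2\}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
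\newcommand{\id}{\mathrm{id}}
\newcommand{\Eu}{\mathrm{Eu}}

\begin{document}

\title[Courant-Dorfman algebras as graded spaces]{Courant-Dorfman algebras as presymplectic graded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roytenberg attached to every Courant-Dorfman algebra a differential graded algebra, its standard complex, by a functor which is not fully faithful. We factor this functor as an equivalence of categories followed by global functions. The equivalence is with graded spaces of degree two carrying a closed 2-form, non-degenerate along the base, and a compatible homological vector field. It extends the \v{S}evera-Roytenberg correspondence to all rings containing $\hf$, all modules and all symmetric bilinear forms. We determine all maps of these spaces over a fixed base, and show that the spaces are representable exactly when the module and the K\"ahler differentials are finitely generated projective. We also remove the non-degeneracy hypothesis from the Maurer-Cartan description of Courant-Dorfman structures, and identify Courant-Dorfman algebras over varying rings with a full subcategory of differential graded Poisson algebras.
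\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background}
By a theorem of \v{S}evera \cite{Sev} and Roytenberg \cite{Roy02}, a Courant algebroid \cite{LWX} is the same thing as a symplectic graded manifold of degree two with a compatible homological vector field. The theorem concerns vector bundles over manifolds, and its proof inverts the metric.

In \cite{Roy09} Roytenberg introduced Courant-Dorfman algebras, in which the ring $\R$, the module $\E$ and the form $\metr$ are arbitrary. His main result \cite[Theorem 4.10]{Roy09} is that the \emph{standard complex} $\C(\E,\R)$ is a contravariant functor to differential graded (dg) algebras. The rest of the correspondence was recovered only under additional hypotheses: the Maurer-Cartan description needs a strongly non-degenerate form \cite[Theorem 6.3]{Roy09}, and the realization of $\C(\E,\R)$ as an algebra of functions needs a vector bundle \cite[Theorem 6.7]{Roy09}.

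Roytenberg observed that his functor is not fully faithful. He proposed to repair this by means of a closed 2-form and a class of lax morphisms, and to construct a deformation complex for degenerate forms \cite[\S\S1.3, 7.1, 7.2]{Roy09}. These problems were left to sequels, and we know of no published solution.

\subsection{The aim and content of this paper}
Our aim is to prove the whole correspondence under the sole standing assumption of \cite{Roy09}, that $2$ be invertible.

One cannot do so by putting more structure on $\C(\E,\R)$, since the functor is not even faithful (Example \ref{eg:torsion}). We replace this algebra by a graded space $M(\E)$, given by its functor of points. It is a quotient of a Heisenberg group, built without dual modules or connections, and it carries a canonical closed 2-form $\Xi$. Our main result, Theorem \ref{thm:main}, says that \emph{$\E\mapsto M(\E)$ is an equivalence between Courant-Dorfman algebras over $\R$ and degree two spaces over $\R$ with a closed 2-form, non-degenerate along the base, and a homological vector field preserving it. Under this equivalence the standard complex is the dg algebra of functions.}

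We also find all maps $M(\E)\to M(\E')$ over $\R$ which respect the vector fields. They are given by explicit \emph{lax morphisms}, for which the standard complex is therefore functorial. Those which preserve $\Xi$ turn out to be exactly the strict ones.

Two further results concern Poisson algebras. For every metric module we construct a graded Poisson algebra whose Maurer-Cartan elements are the Courant-Dorfman structures; it maps to $\C(\E,\R)$, isomorphically if and only if $\metr$ is strongly non-degenerate (Theorem \ref{thm:pb}). Finally, Courant-Dorfman algebras over varying rings are equivalent to the dg Poisson algebras of degree $-2$ which are freely generated, as dg algebras, in degrees zero and one (Theorem \ref{thm:free}).

\subsection{On relation with other work}
Keller and Waldmann \cite{KW} obtained the Maurer-Cartan description for finitely generated projective modules with a full, strongly non-degenerate form, and Cueca and Mehta \cite{CM} identified their algebra with the standard complex in the smooth case. The recursion in Section \ref{sec:pb} follows \cite{KW} and is a form of Tanaka's prolongation \cite{Tan}. Pym and Safronov \cite{PS} classified 2-shifted symplectic $L_\infty$ algebroids up to homotopy over smooth bases. Jotz Lean \cite{Jotz} obtained degenerate Courant algebroids from Poisson Lie 2-algebroids, and Vitagliano \cite{Vit} related presymplectic graded manifolds of degree one to Dirac structures. These three papers work with vector bundles.

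Our formula for the vector field is a version of the Roytenberg-Weinstein $L_\infty$ algebra \cite{RW}, arranged so as not to divide by $3$. Lax morphisms are modelled on morphisms of weak Lie 2-algebras \cite{Roy07}. The passage from Poisson algebras to Courant-Dorfman algebras is the derived bracket construction \cite{KS,Roy02}, recently extended to the dg setting in \cite{BC}.

\subsection{Organization of the paper}
Section \ref{sec:def} contains the definitions. In Section \ref{sec:space} we construct $M(\E)$ and prove a Darboux theorem, and in Section \ref{sec:field} we classify the vector fields preserving $\Xi$. Section \ref{sec:main} computes functions and morphisms and proves the main theorem. Section \ref{sec:pb} treats Poisson algebras, and Section \ref{sec:concl} discusses representability.

\section{Definitions and basic properties}\label{sec:def}

\subsection{Conventions and notation}
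Throughout, $\KK$ is a commutative ring containing $\hf$, $\otimes$ means $\otimes_\KK$, and $\R$ is a commutative $\KK$-algebra with module of K\"ahler differentials $\Omega^1$. A \emph{graded algebra} is a $\ZZ$-graded commutative $\KK$-algebra $A$. Its algebra of K\"ahler forms is $\Omega_A$, with de Rham differential $d_0$. The \emph{degree} of a form is the one induced from $A$; signs are governed by the sum of this degree and the form degree. We write $A[\eps]=A\oplus\eps A$, where $\deg\eps=-1$.

\subsection{Courant-Dorfman algebras}
We recall the definitions of \cite{Roy09}. A \emph{metric module} is an $\R$-module $\E$ with any symmetric $\R$-bilinear form $\metr$ with values in $\R$. Consider a derivation $\dl:\R\to\E$ and a $\KK$-bilinear bracket on $\E$. Put $\rho(e)f=\met{e}{\dl f}$, and define the $\R$-linear map $\delta:\Omega^1\to\E$ by $\delta d_0=\dl$. The axioms of a \emph{Courant-Dorfman algebra} are
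\begin{enumerate}
\item $[e_1,fe_2]=f[e_1,e_2]+(\rho(e_1)f)e_2$;
\item $\rho(e_1)\met{e_2}{e_3}=\met{[e_1,e_2]}{e_3}+\met{e_2}{[e_1,e_3]}$;
\item $[e_1,e_2]+[e_2,e_1]=\dl\met{e_1}{e_2}$;
\item $J(e_1,e_2,e_3):=[e_1,[e_2,e_3]]-[[e_1,e_2],e_3]-[e_2,[e_1,e_3]]=0$;
\item $[\dl f,e]=0$;
\item $\met{\dl f}{\dl g}=0$.
\end{enumerate}
If only (1)--(3) are imposed, the structure is called \emph{almost} Courant-Dorfman. By (3) and (5), $[e,\dl f]=\dl\rho(e)f$; together with (2) this shows that $\rho$ preserves brackets. \emph{Strict morphisms} are $\R$-linear maps preserving all operations, and $\mathbf{CD}_\R$ is the resulting category.

We shall use the Courant bracket $\cb{e_1}{e_2}=[e_1,e_2]-\hf\dl\met{e_1}{e_2}$ and the form
$$T(e_1,e_2,e_3)=\met{[e_1,e_2]}{e_3}-\hf\big(\rho(e_1)\met{e_2}{e_3}-\rho(e_2)\met{e_1}{e_3}+\rho(e_3)\met{e_1}{e_2}\big).$$
Axiom (3) makes $T$ skew in its first two arguments. Axiom (2) says exactly that it is skew in the last two.

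An element of $\C^n(\E,\R)$ is a sequence of $\KK$-multilinear $\R$-valued functions $\omega_k(e_1,\ldots,e_{n-2k};f_1,\ldots,f_k)$, each a symmetric multiderivation in the $f$'s and $\R$-linear in the last $e$, such that
\begin{equation}\label{eqn:swap}
\omega_k(\ldots,e,e',\ldots;\ldots)+\omega_k(\ldots,e',e,\ldots;\ldots)=-\omega_{k+1}(\ldots;\met{e}{e'},\ldots).
\end{equation}
The product is the sum over shuffles of all arguments, with the sign of the shuffle of the $e$'s. The differential is
\begin{align}\label{eqn:diff}
(d\omega)_k(e_1,\ldots;f_1,\ldots)={}&\sum_l\omega_{k-1}(\dl f_l,e_1,\ldots;\ldots,\widehat{f_l},\ldots)\\
&+\sum_i(-1)^{i-1}\rho(e_i)\omega_k(\ldots,\widehat{e_i},\ldots;\ldots)\notag\\
&+\sum_{i<j}(-1)^i\omega_k(\ldots,\widehat{e_i},\ldots,e_{j-1},[e_i,e_j],e_{j+1},\ldots;\ldots).\notag
\end{align}

\subsection{Graded spaces}
A \emph{graded space over $\R$} is a functor $X$ from graded algebras to sets, with a natural map assigning to each point $m\in X(A)$ an algebra map $\vp:\R\to A^0$. Morphisms are natural transformations preserving $\vp$. In tensor products over $\R$, the ring acts on $A$ through $\vp$. For example, a module $\E$ defines the space
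$$\E[1](A)=\{(\vp,\xi)\mid\xi\in A^1\otimes_\R\E\}.$$

\begin{defn}
The space $X$ has \emph{degree two} if, for some modules $\E$ and $\N$, there are a morphism $X\to\E[1]$, surjective on points, and a natural action $m\mapsto m+\nu$ of $A^2\otimes_\R\N$ which is free and transitive on each fiber.
\end{defn}

This is the tower of affine fibrations which underlies a graded manifold of degree two \cite{Roy02}.

A \emph{form} on $X$ is a natural family of maps $X(A)\to\Omega_A$. A \emph{vector field} (always of degree one) is a natural family of sections $V:X(A)\to X(A[\eps])$ of the reduction modulo $\eps$; it may change $\vp$. For $\eta\in A^{-1}$, let $\eta\cdot m$ be the image of $V(m)$ under $\eps\mapsto\eta$. We call $V$ \emph{homological} if $\eta\cdot(\eta'\cdot m)=(\eta+\eta')\cdot m$, and say that it \emph{preserves} a form $\Xi$ if $\Xi(V(m))\equiv\Xi(m)$ modulo $d_0\eps$. For $X=\Hom(B,\cdot)$ these are the usual notions for K\"ahler forms and derivations of $B$.

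Let $\Eu$ be the derivation which multiplies $A^n$ by $n$. By Cartan's formula, $\Xi\mapsto\lambda=\hf\iota_\Eu\Xi$ is a bijection from closed 2-forms of degree two to 1-forms of degree two with $\iota_\Eu\lambda=0$; its inverse is $d_0$. If $\deg t=2$ and $m\in X(\R[t])$ lies over the inclusion of $\R$, it follows that $\lambda(m)=t\,\kappa(m)$ with $\kappa(m)\in\Omega^1$.

\begin{defn}
The form $\Xi$ is \emph{non-degenerate along the base} if $\kappa$ is a bijection from the set of such points to $\Omega^1$. We denote by $\mathbf{PS}_\R$ the category of triples $(X,\Xi,V)$, where $X$ is a degree two space over $\R$, $\Xi$ is a closed 2-form of degree two which is non-degenerate along the base, and $V$ is a homological vector field preserving $\Xi$. Morphisms preserve $\Xi$ and commute with $V$.
\end{defn}

Thus $\Xi$ is required to pair the directions of degrees zero and two perfectly. Nothing is required in degree one.

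To define functions in every characteristic we use \emph{divided powers} on $A$. These are maps $\gamma_k:A^2\to A^{2k}$ with $\gamma_0=1$, $\gamma_1=\id$ and
\begin{gather*}
\gamma_k(b+b')=\sum_{i+j=k}\gamma_i(b)\gamma_j(b'),\qquad\gamma_k(b)\gamma_l(b)=\tbinom{k+l}{k}\gamma_{k+l}(b),\\
\gamma_k(rb)=r^k\gamma_k(b)\quad(r\in A^0),\qquad\gamma_k(aa')=0\quad(a,a'\in A^1,\ k\geq2).
\end{gather*}
They extend to $A[\eps]$ by $\gamma_k(b+\eps b')=\gamma_k(b)+\eps b'\gamma_{k-1}(b)$. A \emph{function} $h\in\O^n(X)$ is a family of maps $X(A)\to A^n$, defined for algebras with divided powers and natural for maps preserving them. If $\QQ\subset\KK$, then $\gamma_k(b)=b^k/k!$ and $h$ is simply a natural transformation. A vector field defines a derivation $Q$ of $\O(X)$ by $h(V(m))=h(m)+\eps\,Qh(m)$. If $V$ is homological, comparing $\eps_1\cdot(\eps_2\cdot m)$ with $(\eps_1+\eps_2)\cdot m$ gives $Q^2=0$.

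\section{The space of a metric module}\label{sec:space}

\subsection{The construction}
For $B=A$ or $\Omega_A$, we extend all operations to $B\otimes\R$ and $B\otimes\E$ by multiplying the left factors; thus $\met{b\otimes e}{b'\otimes e'}=bb'\otimes\met{e}{e'}$. The operator $d_0$ acts on the left factor. Given $\vp$, let $w\mapsto w|_\vp$ be the map $b\otimes f\mapsto b\vp(f)$, and let $I=I_\vp$ be its kernel in $A\otimes\R$. It is spanned over $A$ by the elements $i_f=1\otimes f-\vp(f)\otimes1$. Writing $I\E$ for $I\cdot(A\otimes\E)$, we have
\begin{equation}\label{eqn:quot}
(A\otimes\E)/I\E=A\otimes_\R\E,\qquad(A\otimes\R)/(I^2+A\otimes1)=A\otimes_\R\Omega^1,
\end{equation}
the second by $b\otimes f\mapsto b\otimes d_0f$.

Let $H(A)=(A^1\otimes\E)\times(A^2\otimes\R)$ be the group with product
$$(x,p)(y,q)=(x+y,\;p+q-\hf\met{x}{y}).$$
Here $\met{x}{y}=-\met{y}{x}$, so $\met{x}{x}=0$ and
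\begin{equation}\label{eqn:comm}
(x,0)(y,0)=(y,0)(x,0)(0,-\met{x}{y}).
\end{equation}
We abbreviate $(a\otimes e,0)$ to $(ae)$. The pairs $(y,q)$ with $y\in I\E$ and $q\in I^2+A\otimes1$ form a subgroup $H_\vp$. It is generated by the elements
\begin{equation}\label{eqn:gens}
(a\,i_fe,0)=(a\otimes fe,0)(-a\vp(f)\otimes e,0),\qquad(0,b\,i_fi_g),\qquad(0,b\otimes1).
\end{equation}

\begin{defn}
$M(\E)(A)=\coprod_\vp H(A)/H_\vp$. The coset of $g=(x,p)$ is denoted by $[\vp;g]$, and $(\vp,x,p)$ is called a \emph{presentation} of this point.
\end{defn}

By \eqref{eqn:quot}, $M(\E)$ is a degree two space over $\E[1]$ with $\N=\Omega^1$; the action is multiplication by the central elements $(0,q)$. Put
$$\mu=-d_0p+\hf\met{x}{d_0x}\in\Omega^1_A\otimes\R,\qquad\lambda=d_0(p|_\vp)+\mu|_\vp.$$
Multiplying $g$ on the right by $(y,q)$ changes $\mu$ by $-d_0q+\met{y}{d_0x}+\hf\met{y}{d_0y}$. For $(y,q)\in H_\vp$ the last two terms vanish under $|_\vp$, as does $\met{x}{y}$, and $(d_0q)|_\vp=d_0(q|_\vp)$. Hence $\lambda$ is a 1-form on $M(\E)$. Explicitly, for $p=\sum b_j\otimes f_j$,
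\begin{equation}\label{eqn:lambda}
\lambda=\sum b_j\,d_0\vp(f_j)+\hf\met{x}{d_0x}|_\vp.
\end{equation}
So $\iota_\Eu\lambda=0$, and $\lambda(m+\nu)-\lambda(m)$ is the image of $\nu$ in $\Omega^1_A$. Therefore
$$\Xi=d_0\lambda=d_0(\mu|_\vp)$$
is a closed 2-form which is non-degenerate along the base.

\subsection{Generic points}
We write $F$ for a free graded $\R$-algebra $\R[\theta_1,\ldots,\theta_r,t_1,\ldots,t_k]$ with $\deg\theta_i=1$, $\deg t_j=2$. Maps between such algebras are $\R$-linear, and points over them have for $\vp$ the inclusion, denoted by $\id$. The presentations with $x=\sum\theta_i\otimes e_i$ and $p=\sum t_j\otimes f_j$ are called \emph{generic}. Every point is the image of a generic one.

We shall often use the following argument, which we call \emph{substitution}. If an expression is natural in $F$, the coefficient of a monomial in its value at a generic point depends only on the $e_i$ and $f_j$ attached to that monomial: set the other variables to zero. Linearity and symmetry of these coefficients then follow by identifying, rescaling and permuting variables.

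\begin{lem}\label{lem:gen}
\begin{itemize}
\item[(a)] A presentation over $A$, together with an element of $H_\vp$, is the image of the same data over some $F$.
\item[(b)] For any functor $Y$, a family of maps $M(\E)(F)\to Y(F)$, natural in $F$, extends uniquely to a natural transformation $M(\E)\to Y$.
\item[(c)] The points over $F[\eps]$ which reduce to $[\id;(x,p)]$ are those of the form
$$[\id+\eps\vp_1;(x+\eps x_1,p+\eps p_1)],$$
with $\vp_1:\R\to F^1$ a derivation. Such a point determines $\vp_1$ and the class of $x_1$ in $F^2\otimes_\R\E$.
\item[(d)] Two points over $F[\eps]$ with the same reduction, the same image in $\E[1]$ and the same value of $\Xi$ modulo $d_0\eps$ are equal.
\end{itemize}
\end{lem}

\begin{proof}
(a) Replace by variables the coefficients in $A^1$ and $A^2$ of $x$, $p$ and the generators \eqref{eqn:gens} involved.

(b) Expand $x=\sum a_i\otimes e_i$ and $p=\sum b_j\otimes f_j$, and push forward the value at the generic point along $\theta_i\mapsto a_i$, $t_j\mapsto b_j$. By naturality in $F$, pushing forward from any presentation over any $F$ gives the result of this recipe for some expansion. Two expansions of a tensor are linked by finitely many bilinearity relations. Each of these lifts to some $F$, as does each element of $H_\vp$. So the result depends only on the point.

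(c) The generators \eqref{eqn:gens} lift from $F$ to $F[\eps]$, which gives the first claim. As $F$ is a free $\R$-module, the sequence $0\to\eps F\to F[\eps]\to F\to0$ stays exact after tensoring over $\R$ with any module. This gives the second.

(d) The points differ by $\eps\alpha$ with $\alpha\in F^3\otimes_\R\Omega^1$, and $d_0\alpha=0$ in $\Omega_F$. Hence all partial derivatives of $\alpha$ in the $\theta_i$ and $t_j$ vanish. A polynomial of degree $1,\ldots,4$ with this property is zero, since no exponent exceeds $2$.
\end{proof}

\subsection{A Darboux theorem}

\begin{thm}\label{thm:darboux}
Let $X\to\E[1]$ be a degree two space with a closed 2-form $\Xi$ of degree two, non-degenerate along the base. Then $\Xi$ induces a metric on $\E$, and $(X,\Xi)$ is canonically isomorphic to $(M(\E),\Xi)$.
\end{thm}

\begin{proof}
For $m\in X(F)$, the equation $\iota_\Eu\lambda=0$ shows that
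$$\lambda(m)=\hf\sum g_{ij}\theta_i\,d_0\theta_j+\alpha,\qquad g_{ij}=g_{ji}\in\R,\quad\alpha\in F^2\otimes_\R\Omega^1.$$
Let $o$ be the unique point of $X(\R)$ over $\id$, and write $\kappa(n)$ for $\kappa(o+t\otimes n)$, $n\in\N$. Adjoin new variables $t'_l$. By substitution, $\lambda(m+\sum t'_l\otimes n_l)=\lambda(m)+\sum t'_l\kappa(n_l)$. Specializing the $t'_l$, we find that $\kappa:\N\to\Omega^1$ is $\R$-linear and
\begin{equation}\label{eqn:equiv}
\lambda(m+\nu)=\lambda(m)+(1\otimes\kappa)\nu.
\end{equation}
Thus $(g_{ij})$ depends only on $\xi=\sum\theta_i\otimes e_i$. By substitution in forms relative to $\R$, for $i\ne j$ we have $g_{ij}=\met{e_i}{e_j}$ for a symmetric $\R$-bilinear form on $\E$. The substitution $\theta\mapsto\theta_1+\theta_2$ gives the same for $i=j$.

By \eqref{eqn:lambda}, exactly one point of $M(\E)(F)$ has the same $\xi$ and $\lambda$ as $m$. The resulting natural map $X(F)\to M(\E)(F)$ is bijective by \eqref{eqn:equiv}, because $\kappa$ is. Lemma \ref{lem:gen}(b) extends its inverse to $M(\E)\to X$. The extension covers the identity of $\E[1]$, preserves $\lambda$ and is equivariant, since these identities can be checked over the algebras $F$. An equivariant map of torsors is bijective.
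\end{proof}

\section{The homological vector field}\label{sec:field}

\subsection{The formula}
Let $\E$ be an almost Courant-Dorfman algebra. For $x=\sum a_i\otimes e_i$ in $A^1\otimes\E$, put
$$c(x)=\sum_{i<j<k}a_ia_ja_k\otimes T(e_i,e_j,e_k).$$
This does not depend on the expansion, since $T$ is alternating and the $a_i$ are odd. For homogeneous $v$, the definition of $T$ gives
\begin{equation}\label{eqn:T}
T(x,x,v)=\met{[x,x]}{v}-\rho(x)\met{x}{v}.
\end{equation}
Consequently $\met{[x,x]}{x}=6c(x)$. Also $d_0c(x)=\hf T(x,x,d_0x)$. Define
\begin{gather}
V(\vp,x,p)=(\vp+\eps\vp_1,\;x+\eps x_1,\;p+\eps p_1),\notag\\
\vp_1(f)=(\rho(x)f)|_\vp,\qquad x_1=\dl p-\hf[x,x],\qquad p_1=-\hf\big(\rho(x)p+c(x)\big).\label{eqn:V}
\end{gather}

\begin{thm}\label{thm:field}
For any metric module $\E$, formula \eqref{eqn:V} gives a bijection between almost Courant-Dorfman structures on $\E$ and vector fields on $M(\E)$ preserving $\Xi$. The structure is Courant-Dorfman if and only if the vector field is homological.
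\end{thm}

\begin{proof}
For an expression in $(\vp,x,p)$, let $Q$ denote the coefficient of $\eps$, modulo $d_0\eps$, in its value at $V(\vp,x,p)$. Then $Q$ is an odd derivation anticommuting with $d_0$, and
$$Q(w|_\vp)=(Qw+\rho(x)w)|_\vp.$$
For any values of $x_1$ and $p_1$,
\begin{equation}\label{eqn:Qmu}
Q\mu=d_0\big(p_1-\hf\met{x}{x_1}\big)+\met{x_1}{d_0x}.
\end{equation}

\emph{Step 1: invariance of $\Xi$.} For the values \eqref{eqn:V} we have $\met{x}{x_1}=\rho(x)p-3c(x)$, and by \eqref{eqn:T}
\begin{equation}\label{eqn:beta}
\met{x_1}{d_0x}+\rho(x)\mu=d_0(\rho(x)p)-\hf T(x,x,d_0x).
\end{equation}
The last term is $-d_0c(x)$. Adding up, we get
\begin{equation}\label{eqn:inv}
Q\mu+\rho(x)\mu=0.
\end{equation}
Hence $Q(\mu|_\vp)=0$ and $Q\Xi=0$.

\emph{Step 2: $V$ is defined on points.} Replace $(x,p)$ by $(x,p)(y,q)$, where $(y,q)\in H_\vp$ and $y=\sum w_le_l$ with $w_l\in I$. By Lemma \ref{lem:gen}(a) we may work over $F$. By Step 1 and Lemma \ref{lem:gen}(d), it suffices to compare the two images in $\E[1]$. By (3), $x_1$ changes by $\dl q-[x,y]-\hf[y,y]$. Moreover $w_l|_{\vp+\eps\vp_1}=\eps(\rho(x)w_l)|_\vp$. So the images agree if and only if
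\begin{equation}\label{eqn:desc}
(\rho(y)f)|_\vp=0\ \text{ for all }f,\qquad\sum(\rho(x)w_l)e_l+\dl q-[x,y]-\hf[y,y]\in I\E.
\end{equation}
The first condition holds because $\rho$ is $\R$-linear. As $\dl$ is a derivation, $\dl q\in I\E$. By (1), modulo $I\E$ we have $[x,y]\equiv\sum(\rho(x)w_l)e_l$ and $[y,y]\equiv\sum(\rho(y)w_l)e_l\equiv0$. This proves the second.

\emph{Step 3: the inverse.} Let $V$ be any vector field preserving $\Xi$. Apply Lemma \ref{lem:gen}(c) and substitution. We obtain $\KK$-linear maps $\rho:\E\to\Der(\R)$ and $\dl:\R\to\E$, and a skew $\KK$-bilinear operation $\cb{\cdot}{\cdot}$, such that over every $F$
$$\vp_1(f)=(\rho(x)f)|_\vp,\qquad x_1=\dl p-\hf\cb{x}{x},$$
with some $p_1$. No relation between $\rho$ and $\dl$ is known yet. Put $[e,e']=\cb{e}{e'}+\hf\dl\met{e}{e'}$. Then (3) holds and $[x,x]=\cb{x}{x}$.

The derivation of criterion \eqref{eqn:desc} used only (3). Since $V$ is defined on points, \eqref{eqn:desc} therefore holds. Taking $y=0$ and $q=t\otimes1$ or $q=t\,i_fi_g$ shows that $\dl$ is a derivation. Taking $x=\theta_1e_1$, $y=\theta_2i_fe_2$ and $q=0$ gives (1), with the present $\rho$.

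Now pass to forms on $F$ relative to $\R$, where $d_0$ commutes with $|_\vp$. By \eqref{eqn:Qmu}, the equation $Q\Xi=0$ implies that $(\met{x_1}{d_0x}+\rho(x)\mu)|_\vp$ is closed. For $x=\theta e$ and $p=tf$ this form is
$$t\,d_0\theta\,\met{\dl f}{e}-\theta\,d_0t\,\rho(e)f,$$
so $\rho(e)f=\met{e}{\dl f}$. For $p=0$ it is $-\hf T(x,x,d_0x)$, by \eqref{eqn:beta}. Its differential is $T(x,d_0x,d_0x)$, and the coefficient of $\theta_1d_0\theta_2d_0\theta_3$ gives (2).

We have found an almost Courant-Dorfman structure. By Lemma \ref{lem:gen}(d) its vector field agrees with $V$ on generic points, hence everywhere. By Lemma \ref{lem:gen}(c), no other structure gives $V$.

\emph{Step 4: integrability.} The presentations of $\eps_1\cdot(\eps_2\cdot m)$ and $(\eps_1+\eps_2)\cdot m$ differ by $\eps_1\eps_2(Q^2\vp,Q^2x,Q^2p)$. We have $Q^2\vp(f)=(Df)|_\vp$, where
$$D=\rho(x_1)+\rho(x)^2=\rho(\dl p)+\rho(x)^2-\hf\rho([x,x]).$$
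Using (3), we find
$$Q^2x=\dl p_1+[x,x_1]-\hf\dl\met{x}{x_1}=-[\dl p,x]+\dl c(x)-\hf[x,[x,x]].$$
For generic $x$, the coefficient of $\theta_1\theta_2\theta_3$ in $\hf[x,[x,x]]$ is
$$[e_1,\cb{e_2}{e_3}]-[e_2,\cb{e_1}{e_3}]+[e_3,\cb{e_1}{e_2}].$$
If (5) holds, this equals $(J+\dl T)(e_1,e_2,e_3)$, by (3) and $[e,\dl f]=\dl\rho(e)f$.

Suppose that $V$ is homological. Then $Q^2\vp=0$, and $Q^2x$ vanishes in $F^3\otimes_\R\E$ by the exactness argument of Lemma \ref{lem:gen}(c). The coefficient of $t$ in $Q^2\vp$ gives (6). That of $t\theta$ in $Q^2x$ gives (5), and that of $\theta_1\theta_2\theta_3$ then gives (4).

Conversely, (4)--(6) give $D=0$ and $Q^2x=0$. Applying $Q$ to \eqref{eqn:inv} yields $Q^2\mu=-D\mu=0$. On the other hand, $Q^2x=0$ implies $Q^2\mu=-d_0Q^2p$. So, for a generic presentation, $Q^2p$ is a polynomial of degree $4$ with vanishing partial derivatives. Hence $Q^2p=0$.
\end{proof}

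\subsection{Ordered products}
Functions and morphisms will both be computed with the following formula.

\begin{lem}\label{lem:ord}
Let $m=[\vp;(a_1e_1)\cdots(a_re_r)]+\sum_lb_l\otimes\alpha_l$, and put $\vp'=\vp+\eps\vp_1$. Then
\begin{align*}
V(m)={}&\Big[\vp';\ \prod_l(\eps b_l\,\delta\alpha_l)\prod_{j=1}^r\Big((a_je_j)\prod_{i<j}(-\eps a_ia_j[e_i,e_j])\Big)\Big]\\
&+\sum_lb_l\otimes\alpha_l-\sum_{l,i}\eps b_la_i\otimes\iota_{\rho(e_i)}d_0\alpha_l.
\end{align*}
\end{lem}

\begin{proof}
For $g=(x,p)$ write $g^\eps=(x+\eps x_1,p+\eps p_1)$. If $y=a\otimes e$, then
$$(g\,(y,0))^\eps=g^\eps\,(y-\eps[x,y],0).$$
Indeed, on both sides $x_1$ increases by $-[x,y]$, and $p_1$ increases by
$$-\hf\rho(y)p+\hf\rho(x)\met{x}{y}-\tfrac14\met{[x,x]}{y}.$$
On the left this follows from $c(x+y)=c(x)+\hf T(x,x,y)$ and \eqref{eqn:T}. On the right it follows from (2), in the form $\rho(x)\met{x}{y}=\met{[x,x]}{y}-\met{x}{[x,y]}$. Induction on $r$ proves the lemma when there are no $\alpha_l$.

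Next, \eqref{eqn:V} gives $((0,q)g)^\eps=(\eps\dl q,0)(0,q)g^\eps$. It suffices to treat $b\otimes h\,d_0f$, which is presented by $q=b\vp(h)\otimes f$. Relative to $\vp'$, the class of $q$ is
$$b\otimes h\,d_0f-\sum_i\eps ba_i\otimes(\rho(e_i)h)\,d_0f.$$
Furthermore $\eps\dl q=\eps b\otimes h\dl f-y$, with $y=\eps b\,i_h\dl f$. The element $(-y,0)$ lies in $H_{\vp'}$. Moving it to the right end by \eqref{eqn:comm} contributes $\met{y}{x}$, whose class is $\sum_i\eps ba_i\otimes(\rho(e_i)f)\,d_0h$. The two corrections add up to $-\sum_i\eps ba_i\otimes\iota_{\rho(e_i)}d_0(h\,d_0f)$.
\end{proof}

\section{The equivalence}\label{sec:main}

\subsection{Functions and the standard complex}
Let $\Gamma$ be the analogue of $F$ with divided powers $\gamma_k(t_j)$ in place of powers of the $t_j$. It is free on the $\theta_i$ and $t_j$ among $\R$-algebras with divided powers. For $h\in\O^n(M(\E))$ and $r+2k=n$, let $(\Phi h)_k(e_1,\ldots,e_r;f_1,\ldots,f_k)$ be the coefficient of $\theta_1\cdots\theta_rt_1\cdots t_k$ in
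$$h\big[\id;(\theta_1e_1)\cdots(\theta_re_r)\big(0,\textstyle\sum t_j\otimes f_j\big)\big]\in\Gamma^n.$$

\begin{thm}\label{thm:fun}
For every metric module, $\Phi:\O(M(\E))\to\C(\E,\R)$ is an isomorphism of graded algebras. For every almost Courant-Dorfman structure, $\Phi Q=d\Phi$.
\end{thm}

\begin{proof}
By substitution, $(\Phi h)_k$ is multilinear and symmetric in the $f$'s. Invariance under the generators \eqref{eqn:gens} makes it $\R$-linear in $e_r$ and a derivation in each $f_j$. Relation \eqref{eqn:comm} gives \eqref{eqn:swap}. Thus $\Phi h$ is a cochain. Extracting the coefficient from a product gives the shuffle formula, so $\Phi$ is multiplicative.

The function $h$ is determined by its values at the displayed points. Substituting $t\mapsto t'_1+\cdots+t'_l$ turns the coefficient of $\gamma_l(t)$ into that of $t'_1\cdots t'_l$. Hence every coefficient of these values is a value of $\Phi h$, and $\Phi$ is injective.

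For surjectivity, let $U$ be the graded $\KK$-algebra generated by the $\KK$-module $\E$ in degree one and a central copy $\{\underline f\}$ of the $\KK$-module $\R$ in degree two, subject to $ee'+e'e=-\underline{\met{e}{e'}}$. By \eqref{eqn:swap}, a cochain $\omega\in\C^n$ is a linear map $U_n\to\R$. Give $\prod_nA^n\otimes U_n$ the product $(a\otimes u)(a'\otimes u')=aa'\otimes uu'$, and put
$$\exp(ae)=1+a\otimes e,\qquad\exp(0,b\otimes f)=\sum_k\gamma_k(b)\otimes\underline f^k.$$
The second formula defines a homomorphism from $A^2\otimes\R$ to the central units. Over this central subgroup, $H(A)$ is generated by the $(ae)$, subject to $\KK$-balancing, to \eqref{eqn:comm}, and to
$$(ae)(ae')=(a(e+e')),\qquad(ae)(a'e)=((a+a')e)\,(0,-\hf aa'\otimes\met{e}{e}).$$
Indeed, modulo that subgroup these relations present $A^1\otimes\E$. They hold for the exponentials by the relations of $U$, so $\exp$ extends to a homomorphism on $H(A)$.

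Define $h[\vp;g]$ by applying $a\otimes u\mapsto a\,\vp(\omega(u))$ to the $n$-th component of $\exp g$. The exponential of a generator \eqref{eqn:gens} differs from $1$ by a multiple of one of
$$a\otimes fe-a\vp(f)\otimes e,\qquad\underline{fg}-\vp(f)\underline g-\vp(g)\underline f+\vp(fg)\underline1,\qquad\underline1.$$
All left multiples of these are annihilated, by the linearity and derivation properties of $\omega$. So $h$ is a function, and $\Phi h=\omega$.

Finally, evaluate this $h$ on the point given by Lemma \ref{lem:ord}, with $a_i=\theta_i$, $b_l=t_l$ and $\alpha_l=d_0f_l$, and extract the coefficient of $\eps\theta_1\cdots\theta_rt_1\cdots t_k$, where now $r+2k=n+1$. The factors $(\eps t_l\,\dl f_l)$ give the first sum in \eqref{eqn:diff}. The change from $\vp$ to $\vp'$ gives the second, with sign $(-1)^{i-1}$. The factors $(-\eps\theta_i\theta_j[e_i,e_j])$ give the third, with sign $(-1)^i$.
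\end{proof}

In particular, this proves that $d$ preserves cochains, is a derivation, and squares to zero for Courant-Dorfman algebras, a verification omitted in \cite{Roy09}.

\subsection{Morphisms}

\begin{defn}\label{def:lax}
A \emph{lax morphism} $\E\to\E'$ of Courant-Dorfman algebras over $\R$ consists of $\R$-linear maps $s:\E\to\E'$ and $\tau:\Omega^1\to\Omega^1$, and a map $\beta:\E\otimes\E\to\Omega^1$ which is $\R$-linear in the second argument, subject to the following conditions. We write $\beta_{ij}=\beta(e_i,e_j)$, $\iota_i=\iota_{\rho(e_i)}$ and $L_i=\iota_id_0+d_0\iota_i$.
\begin{itemize}
\item[(L1)] $\beta_{12}+\beta_{21}=d_0\met{se_1}{se_2}-\tau d_0\met{e_1}{e_2}$;
\item[(L2)] $\rho's=\rho$, \ $\delta'\tau=s\delta$, \ $[se_1,se_2]-s[e_1,e_2]=\delta'\beta_{12}$;
\item[(L3)] $\beta(\delta\alpha,e_1)=\tau\iota_1d_0\alpha-\iota_1d_0\tau\alpha$;
\item[(L4)] $L_1\beta_{23}-L_2\beta_{13}+\iota_3d_0\beta_{12}=\beta([e_1,e_2],e_3)+\beta(e_2,[e_1,e_3])-\beta(e_1,[e_2,e_3])$.
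\end{itemize}
\end{defn}

\begin{prop}\label{prop:mor}
The morphisms $\Psi:M(\E)\to M(\E')$ over $\R$ which commute with the vector fields correspond bijectively to lax morphisms, by
\begin{equation}\label{eqn:Psi}
\Psi\Big(\Big[\vp;\prod_i(a_ie_i)\Big]+\nu\Big)=\Big[\vp;\prod_i(a_i\,se_i)\Big]+(1\otimes\tau)\nu+\sum_{i<j}a_ia_j\otimes\beta_{ij}.
\end{equation}
Such a $\Psi$ preserves $\Xi$ if and only if $\tau=\id$, $\beta=0$ and $s$ is a strict morphism.
\end{prop}

\begin{proof}
First ignore the vector fields. Take $a_i=\theta_i$ and $\nu=\sum t_j\otimes\alpha_j$. The $\xi$-component of the image is $\sum\theta_i\otimes se_i$ by substitution, so the image differs from $[\id;\prod(\theta_ise_i)]$ by an element of $F^2\otimes_\R\Omega^1$. Substitution again gives \eqref{eqn:Psi} and the linearity properties; for the second argument of $\beta$ use the first generator in \eqref{eqn:gens}. Exchanging two factors by \eqref{eqn:comm} gives (L1).

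Conversely, given $(s,\tau,\beta)$ satisfying (L1), send a presentation $(\vp,x,p)$ to
$$[\vp;(sx,0)]+(1\otimes\tau)\bar p+\hf\beta(x,x),$$
where $\bar p$ is the class of $p$ in $A^2\otimes_\R\Omega^1$. By (L1) this is \eqref{eqn:Psi} on ordered products. In that form it is visibly unchanged by appending a generator \eqref{eqn:gens}.

Now compare $\Psi V$ with $V'\Psi$. Only the monomials $\theta$, $t$, $\theta\theta$, $t\theta$ and $\theta\theta\theta$ occur in their difference. So it suffices to take
$$m=[\id;(\theta_1e_1)(\theta_2e_2)(\theta_3e_3)]+t\otimes\alpha$$
and to apply Lemma \ref{lem:ord} and \eqref{eqn:Psi}. The two images in $\E'[1]$ agree exactly when (L2) holds.

Assume (L2). In $V'\Psi(m)$, move each factor $(\eps\theta_i\theta_j\,\delta'\beta_{ij})$ from the front to the place after $(\theta_jse_j)$. The ordered products on the two sides then coincide. By \eqref{eqn:comm}, the move contributes $\eps\theta_1\theta_2\theta_3\otimes(d_0\iota_2\beta_{13}-d_0\iota_1\beta_{23})$. The remaining coefficients are
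$$
\begin{array}{c|c|c}
&\Psi V(m)&V'\Psi(m)\\\hline
\eps t\theta_i&\beta(\delta\alpha,e_i)-\tau\iota_id_0\alpha&-\iota_id_0\tau\alpha\\[2pt]
\eps\theta_1\theta_2\theta_3&
\begin{array}{c}\beta(e_1,[e_2,e_3])-\beta(e_2,[e_1,e_3])\\-\beta([e_1,e_2],e_3)\end{array}
&-L_1\beta_{23}+L_2\beta_{13}-\iota_3d_0\beta_{12}
\end{array}
$$
Their equality is (L3) and (L4).

Finally, $\Psi$ preserves $\Xi$ if and only if it preserves $\lambda$. In \eqref{eqn:lambda}, the coefficients of $\theta_id_0\theta_j$, $t$ and $\theta_i\theta_j$ show in turn that this means that $s$ preserves $\metr$, that $\tau=\id$, and that $\beta=0$. Conditions (L1)--(L4) then say that $s$ is strict.
\end{proof}

Lax morphisms therefore form a category; by \eqref{eqn:Psi}, the composite of $(s,\tau,\beta)$ and $(s',\tau',\beta')$ is $(s's,\,\tau'\tau,\,\tau'\beta+\beta'(s\otimes s))$.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
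Let $\R$ be any commutative algebra over a ring containing $\hf$.
\begin{itemize}
\item[(i)] The functor $\E\mapsto(M(\E),\Xi,V)$ is an equivalence $\mathbf{CD}_\R\simeq\mathbf{PS}_\R$.
\item[(ii)] Its composite with $X\mapsto(\O(X),Q)$ is isomorphic to Roytenberg's functor $\E\mapsto(\C(\E,\R),d)$.
\item[(iii)] The functor $\E\mapsto(M(\E),V)$ is fully faithful on the category of lax morphisms. In particular, the standard complex is functorial for lax morphisms.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{thm:field} shows that the functor takes values in $\mathbf{PS}_\R$. It is essentially surjective by Theorems \ref{thm:darboux} and \ref{thm:field}, and fully faithful by Proposition \ref{prop:mor}, which also gives (iii). Part (ii) is Theorem \ref{thm:fun}, since $\Phi$ is evidently natural for strict morphisms.
\end{proof}

\begin{eg}
Let $\psi$ be a closed K\"ahler 3-form and $\beta(e_1,e_2)=\iota_2\iota_1\psi$. Let $\E_\psi$ be $\E$ with the twisted bracket $[\cdot,\cdot]+\delta\beta$ (see \cite[\S2]{Roy09}). Then $(\id,\id,\beta)$ is a lax isomorphism $\E\to\E_\psi$: conditions (L1)--(L3) are clear, and the two sides of (L4) differ by $\iota_3\iota_2\iota_1d_0\psi$. So twisting does not change the standard complex of any Courant-Dorfman algebra, up to isomorphism. For exact Courant algebroids this is known; see \cite{LBS}.
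\end{eg}

\section{Poisson algebras in the degenerate case}\label{sec:pb}

All Poisson algebras in this section are non-negatively graded, with a bracket of degree $-2$.

\subsection{The Maurer-Cartan equation}
Let $\E$ be a metric module. Put $\P^0=\R$, $\P^1=\E$ and $\P^n=0$ for $n<0$. The letters $u,v$ denote homogeneous elements of $\R\oplus\E$. Set $j_uv=\pb{u}{v}=\met{u}{v}$ if $u,v\in\E$, and $j_uv=\pb{u}{v}=0$ otherwise.

For $n\geq2$, an element $S\in\P^n$ is by definition a family of \emph{contractions} $j_uS\in\P^{n-2+|u|}$, $\KK$-linear in $u$, such that
\begin{align}
j_uj_vS-(-1)^{|u||v|}j_vj_uS&=j_{\pb{u}{v}}S,\label{eqn:a}\\
j_{fv}S&=f\,j_vS+v\,j_fS\qquad(f\in\R).\label{eqn:b}
\end{align}
Products of total degree $n\geq2$ are defined at the same stage of the recursion by
\begin{equation}\label{eqn:prod}
j_u(SS')=(j_uS)S'+(-1)^{|u||S|}S\,j_uS'.
\end{equation}
All three identities also hold in degrees at most one. The family \eqref{eqn:prod} satisfies \eqref{eqn:a} because a commutator of derivations is a derivation, and \eqref{eqn:b} because $fj_v+vj_f$ is a derivation. Graded commutativity and associativity follow by induction on taking contractions.

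\begin{thm}\label{thm:pb}
Let $\E$ be any metric module.
\begin{itemize}
\item[(i)] The algebra $\P$ has a unique Poisson bracket with $\pb{u}{\cdot}=j_u$.
\item[(ii)] The formulas $\dl f=j_f\Theta$ and $[e,e']=j_{e'}j_e\Theta$ identify $\P^3$ with the set of almost Courant-Dorfman structures. The structure is Courant-Dorfman if and only if $\pb{\Theta}{\Theta}=0$.
\item[(iii)] The formula
$$S^\flat_k(e_1,\ldots,e_r;f_1,\ldots,f_k)=(-1)^kj_{e_r}\cdots j_{e_1}j_{f_1}\cdots j_{f_k}S$$
defines an algebra map $\P\to\C(\E,\R)$ which intertwines $-\pb{\Theta}{\cdot}$ with $d$. It is an isomorphism if and only if $\E\to\Hom_\R(\E,\R)$ is.
\end{itemize}
\end{thm}

\begin{proof}
(i) Brackets with $\R\oplus\E$ are prescribed by skew-symmetry. For $|S|,|S'|\geq2$ the Jacobi identity forces
\begin{equation}\label{eqn:br}
j_u\pb{S}{S'}=\pb{j_uS}{S'}+(-1)^{|u||S|}\pb{S}{j_uS'}.
\end{equation}
If $S$ or $S'$ has degree at most one, this identity is \eqref{eqn:a}. We show by induction on the total degree of the arguments that \eqref{eqn:br} defines a skew bracket obeying the Leibniz rule.

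The family \eqref{eqn:br} satisfies \eqref{eqn:a}, again by the commutator argument. For \eqref{eqn:b}, put $u=fv$ and expand the right side by the Leibniz rule in lower degrees. One gets $(fj_v+vj_f)\pb{S}{S'}$ plus
$$j_vS\,j_fS'+(-1)^{|v||S|}j_fS\,j_vS'-(-1)^{|v||S|}j_fS\,j_vS'-j_vS\,j_fS'=0.$$
Skew-symmetry follows on taking contractions.

By \eqref{eqn:prod}, \eqref{eqn:br} and induction, the defect in the Leibniz rule for $\pb{S}{S'S''}$ has zero contractions. So it vanishes if its degree is at least two. Otherwise either $|S|\leq1$ and the rule is \eqref{eqn:prod}, or $|S'S''|\leq1$ and it is \eqref{eqn:b}.

The Jacobi identity is \eqref{eqn:br} if some argument has degree at most one. Otherwise it follows by induction on taking contractions.

(ii) By \eqref{eqn:a}, $j_fj_e\Theta=\met{e}{\dl f}$. Given this, conditions \eqref{eqn:a} and \eqref{eqn:b} for $j_e\Theta\in\P^2$ are (2), (1) and the Leibniz rule for $\rho(e)$. For $\Theta$ itself they are (3), the Leibniz rule for $\dl$, the $\R$-linearity of $\rho$, and
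$$[fe,e']=f[e,e']+\met{e}{e'}\dl f-(\rho(e')f)e,$$
which follows from (1) and (3). This proves the first claim.

Write $d=-\pb{\Theta}{\cdot}$ on $\P$. Then
\begin{equation}\label{eqn:derived}
df=\dl f,\qquad\pb{de}{f}=\rho(e)f,\qquad\pb{de}{e'}=[e,e'].
\end{equation}
Since $d^2=\hf\pb{\pb{\Theta}{\Theta}}{\cdot}$, we have $\pb{\Theta}{\Theta}=0$ if and only if $d^2$ kills $\R$ and $\E$. By \eqref{eqn:derived}, $d^2f=0$ for all $f$ is equivalent to (5) and (6). Assume these. Then $\pb{d^2e}{f}=0$ and $\pb{d^2e}{e'}=d[e,e']-\pb{de}{de'}$. The bracket of the last element with $f$ vanishes, since $\rho$ preserves brackets. Its bracket with $e''$ is $-J(e,e',e'')$. So $d^2e=0$ for all $e$ is equivalent to (4).

(iii) Conditions \eqref{eqn:a} and \eqref{eqn:b} show that $S^\flat$ is a cochain. On $\C(\E,\R)$, let $j_e$ be insertion of $e$ in the first place, and let $j_f$ be minus the insertion of $f$. These are derivations of the shuffle product, they determine a cochain of positive degree, and $\flat$ intertwines them with the contractions of $\P$. So $\flat$ is multiplicative, by induction.

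In $\P$ we have $j_fd=dj_f-j_{\dl f}$ and $j_ed=\pb{de}{\cdot}-dj_e$. The commutator of $\pb{de}{\cdot}$ with $j_{e'}$ is $j_{[e,e']}$. Moving $d$ to the left through the contractions in $(dS)^\flat$ therefore produces the three sums in \eqref{eqn:diff}.

In degree one, $\flat$ is the map $\E\to\Hom_\R(\E,\R)$. Suppose it is bijective. The contractions of a cochain satisfy \eqref{eqn:a} by \eqref{eqn:swap}. They satisfy \eqref{eqn:b} for $v\in\R$ by the derivation property, and for $v\in\E$ by moving $fv$ to the last place with \eqref{eqn:swap} (this is \cite[Proposition 4.2]{Roy09}). By induction, each cochain comes from a unique element of $\P$.
\end{proof}

Thus the dg Lie algebra $(\P[2],\pb{\Theta}{\cdot})$ governs deformations of a Courant-Dorfman structure with fixed metric, however degenerate that metric is.

\subsection{Varying the base ring}
Let $\mathbf{CD}$ be the category of Courant-Dorfman algebras $(\R,\E)$ over all $\KK$-algebras. A morphism is a pair of maps $\R\to\R'$, $\E\to\E'$ preserving all operations. If $B$ is a dg Poisson algebra, the derived brackets \eqref{eqn:derived} and the pairing $\met{e}{e'}=\pb{e}{e'}$ make $B^{\leq1}=(B^0,B^1)$ an object of $\mathbf{CD}$. Indeed, (1)--(3) are instances of the Leibniz rule, the Jacobi identity and the derivation property of $d$, and (4)--(6) follow from $d^2=0$ as above.

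Call $B$ \emph{freely generated in degrees $\leq1$} if, for every dg commutative algebra $B'$, each map $B^{\leq1}\to B'^{\leq1}$ compatible with products and differentials extends uniquely to a map of dg algebras.

\begin{thm}\label{thm:free}
The functor $B\mapsto B^{\leq1}$ has a fully faithful left adjoint $P$. It identifies $\mathbf{CD}$ with the category of dg Poisson algebras freely generated in degrees $\leq1$.
\end{thm}

\begin{proof}
Let $\g=\R\oplus\E\oplus\E/\dl\R$, in degrees $0,1,2$, with $df=\dl f$ and $de$ the class of $e$. Define a bracket of degree $-2$ by the metric, by \eqref{eqn:derived} and by $\pb{de}{de'}=d[e,e']$. It is well defined and skew by (3), (5) and (6). The Jacobi identity consists of (2), (4) and the fact that $\rho$ preserves brackets. The differential is a derivation by (3) and $[e,\dl f]=\dl\rho(e)f$. So the graded symmetric algebra $S_\KK(\g)$ is a dg Poisson algebra.

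Let $\mathcal J$ be the dg ideal generated by $1-1_\R$ and the elements $f\cdot v-(fv)$, for $f\in\R$ and $v\in\R\oplus\E$. The bracket of such a generator $z$ with $w\in\g$ lies in $\mathcal J$, by the $\R$-bilinearity of $\metr$, the Leibniz rule for $\rho(e)$, and (1). So does $\pb{w}{dz}=\pm(d\pb{w}{z}-\pb{dw}{z})$. Hence $P=S_\KK(\g)/\mathcal J$ is a dg Poisson algebra.

By construction, dg algebra maps $P\to B'$ correspond to maps $\R\oplus\E\to B'^{\leq1}$ compatible with products and differentials. The map $\R\oplus\E\to P^{\leq1}$ is clearly onto. Taking for $B'$ the dg algebra $\R\oplus\E$ with $\E\cdot\E=0$ shows that it is injective.

If $B'$ is a dg Poisson algebra and $(\R,\E)\to B'^{\leq1}$ is a morphism in $\mathbf{CD}$, its extension to $P$ preserves brackets on $\g$, hence everywhere. Thus $P$ is a left adjoint with invertible unit. The counit at $B$ is invertible exactly when $B$ has the universal property of $P(B^{\leq1})$, that is, when it is freely generated in degrees $\leq1$.
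\end{proof}

\section{Concluding remarks and open ends}\label{sec:concl}

\subsection{Spaces versus algebras}
The spaces in Theorem \ref{thm:main} cannot in general be replaced by their algebras of functions.

\begin{eg}\label{eg:torsion}
Let $\R=\KK[z]$ and $\E=\R/(z)$, with $\metr$, $\dl$ and the bracket all zero. A component $\omega_k$ with at least one $\E$-argument is $\R$-linear in the last of them, and hence vanishes. So every endomorphism of $\E$ induces the identity of $\C(\E,\R)$. No additional structure on this algebra can make the functor faithful.
\end{eg}

\begin{prop}
The functor $M(\E)$ is representable by a graded algebra if and only if $\E$ and $\Omega^1$ are finitely generated projective $\R$-modules.
\end{prop}

\begin{proof}
Let $\R\oplus W$ be the square-zero extension by a module $W$ placed in degree one or two. The points of $M(\E)$ over it with $\vp=\id$ form $W\otimes_\R\E$ or $W\otimes_\R\Omega^1$ respectively. If $M(\E)$ is representable, these functors of $W$ preserve limits. So $\E$ and $\Omega^1$ are flat and finitely presented, hence finitely generated projective.

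Conversely, dual bases of $\E$ give a natural lift of $\xi$ to $A^1\otimes\E$, which trivializes the torsor $M(\E)\to\E[1]$. So $M(\E)$ is represented by $S_\R(\E^\vee[-1]\oplus\Der(\R)[-2])$, where $\E^\vee=\Hom_\R(\E,\R)$.
\end{proof}

Together with Theorem \ref{thm:main} and Yoneda's lemma, this gives the statement proposed in \cite{Roy09}, in terms of algebras alone.

\begin{cor}
Suppose that $\QQ\subset\KK$ and that $\Omega^1$ is finitely generated projective. On Courant-Dorfman algebras with $\E$ finitely generated projective and arbitrary $\metr$, the form $\Xi$ is a K\"ahler form on $\C(\E,\R)$. On this category, with strict morphisms, the functor $\E\mapsto(\C(\E,\R),d,\Xi)$ is fully faithful.
\end{cor}

\subsection{Change of base}
Theorem \ref{thm:free} covers strict morphisms over different rings. Lax morphisms over different rings may be defined as natural transformations $M(\E)\to M(\E')$ commuting with the vector fields, and the standard complex is functorial for these by Theorem \ref{thm:fun}. We have made them explicit only over a fixed base.

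\end{document}
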